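\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\Large\bf Topological classification of black hole phase diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duan's $\phi$-mapping method divides the critical points of a black hole into conventional and novel ones, but a conventional point need not be the end of a first-order phase transition. We determine which ones are, for any number of critical points, when the mass is linear in the pressure and the volume is a convex function of the entropy. A conventional point can be hidden only if some visible critical point has at least its temperature and at least its pressure. For isobars with the asymptotics of a charged AdS black hole, we construct a modified topological charge that is negative exactly at the visible points. The coexistence lines then form trees, and in the class of total charge $-1$ the number of novel points equals the number of hidden points plus the number of triple points, counted with multiplicity. The classification of this class is complete: every tree, with every choice of hidden points, occurs in four-dimensional Einstein gravity with a polynomial electrodynamics of the least possible degree. We also show that the Euler-Heisenberg black hole is reentrant exactly for $16/27<a/Q^2<32/7$, and we explain the phase structure of the Yang-Mills black hole in massive gravity.\\\\
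Keywords: Critical Point, Topological Charge, Triple Point, Phase Diagram
\end{abstract}
\newpage
\tableofcontents

\section{Introduction}
When the cosmological constant is treated as a pressure, a charged AdS black hole has a line of first-order transitions that ends at a critical point, like a van der Waals fluid \cite{KM}. Other black holes have reentrant transitions, triple points, separate coexistence lines, and points where four or five phases meet \cite{Mann,LWW,TWM}. It is natural to ask which phase diagrams are possible, and how much of a diagram is fixed by topology.

Wei and Liu gave each critical point a topological charge by means of Duan's $\phi$-mapping \cite{WL}. They proposed that a first-order transition extends from a conventional point (charge $-1$) and not from a novel one (charge $+1$). Yerra and Bhamidipati then found a conventional point in Gauss-Bonnet gravity that is absent from the phase diagram \cite{YB}. We call such a point \emph{hidden}, and we call the end point of a first-order line \emph{visible}. Bai, Li and Tao identified the two charges with the maxima and minima of the spinodal curve, and concluded that charge $-1$ is necessary for visibility \cite{BLT}. Alipour, Afshar, Noori Gashti and Sadeghi examined three more models. From the known examples they concluded that charge $-1$ is also sufficient when there are at most two critical points, and only necessary otherwise \cite{AAGS}.

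The recent review \cite{Review} notes that global stability may remove critical points, and its account of the charges gives no rule for which ones or how many. Other recent classifications use the extrema of a single isobar \cite{ZWZZ} or a degree built from the heat capacity \cite{HP}. Points with many coexisting phases were found by Tavakoli, Wu and Mann. They tuned the couplings of a non-linear electrodynamics numerically, described how to continue to any number of phases, and asked for necessary and sufficient conditions for such points \cite{TWM}.

We prove three results. Theorem \ref{t1} is a sufficient condition for visibility that holds for any number of critical points and contains the conclusion of \cite{AAGS} as a special case. Theorem \ref{t2} gives necessary and sufficient conditions for visible critical points and for multiple points. It implies a sum rule which, for total charge $-1$, reads
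\[
N_{\rm novel}=N_{\rm hidden}+n_3+2n_4+3n_5+\cdots,
\]
where $n_k$ is the number of points at which $k$ phases coexist. Theorem \ref{t3} shows that every diagram allowed by Theorem \ref{t2} in this class belongs to an actual black hole.

Some of the ideas have precedents outside black hole physics. Moro described coexistence lines as shock waves and triple points as their mergers \cite{Moro}, which suggests a tree. Our count of end points and triple points is analogous to Bose's formula for the circles inscribed in an oval \cite{Bose}. The existence proof adapts Pinkus's proof of the Hobby-Rice theorem \cite{Pinkus}. To our knowledge, the criteria, their relation to the charges of \cite{WL} and the realization theorem are new.

In section 2 we state the assumptions and introduce three models. In section 3 we relate the topological charges to the phase diagram. In section 4 we apply the results to the models and prove the realization theorem. Section 5 contains the conclusions.

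\section{Thermodynamics of black holes}
We use Planck units, set $P=-\Lambda/8\pi$, and hold all charges and couplings fixed. A prime on a thermodynamic function denotes $\partial/\partial S$. We assume throughout that
\begin{equation}\label{mass}
M=U(S)+PV(S),\qquad V'>0,\quad V''>0,\qquad 0<S<\infty,
\end{equation}
with $U$ and $V$ smooth, and that there are finitely many critical points. Equation \eqref{mass} holds for the usual static black holes of Einstein gravity, where $V'=4r_h/(d-2)$. It also holds for spherical Lovelock black holes with positive couplings, where this expression is divided by a positive decreasing function of $r_h$.

The Hawking temperature is $T_H(S,P)=U'+PV'$. At given $(T,P)$, the off-shell free energy $G(S)=M-TS$ satisfies
\begin{equation}\label{G}
G'=T_H-T,\qquad G''=V''\,(P-P_s),\qquad P_s\equiv-\frac{U''}{V''}.
\end{equation}
The spinodal curve consists of $P_s(S)$ and $T_s(S)=T_H(S,P_s(S))$, and
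\begin{equation}\label{Ts}
T_s'=V'P_s'.
\end{equation}
The critical points, $T_H'=T_H''=0$, are the zeros of $P_s'$. We label a critical point by its entropy $c$ and write $T_c=T_s(c)$ and $P_c=P_s(c)$.

A \emph{solution} is a stationary point of $G$, and it is \emph{stable} if $G''\ge0$. As usual, the \emph{phases} at $(T,P)$ are the solutions with the least $G$. A first-order transition occurs where there are at least two phases, and a \emph{$k$-tuple point} where there are exactly $k\ge3$. Negative temperatures are allowed in the algebra and can be discarded at the end.

\subsection{Case I: Euler-Heisenberg-AdS black hole}
Here $S=\pi r_h^2$, $V=4\pi r_h^3/3$, and the temperature is \cite{Ye}
\begin{equation}\label{EH}
T_H=\frac{1}{4\pi r_h}-\frac{Q^2}{4\pi r_h^3}+\frac{aQ^4}{16\pi r_h^7}+2Pr_h,
\end{equation}
where $Q$ is the charge and $a$ is the QED parameter.

\subsection{Case II: Black hole with polynomial electrodynamics}
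Consider the Lagrangian $\frac1{16\pi}\big[R-2\Lambda-\sum_{j=1}^D\alpha_j(F_{\mu\nu}F^{\mu\nu})^j\big]$ with $\alpha_1=1$, as in \cite{TWM}. For a magnetic charge $Q$ we have $F_{\mu\nu}F^{\mu\nu}=2Q^2/r^4$, and the energy density is $\frac1{16\pi}\sum_j\alpha_j(2Q^2/r^4)^j$. Integrating the Einstein equation gives
\begin{equation}\label{NED}
f(r)=1-\frac{2M}{r}+\frac{8\pi P}{3}r^2+\sum_{j=1}^D\frac{\alpha_j(2Q^2)^j}{2(4j-3)\,r^{4j-2}}.
\end{equation}
The entropy and volume are as in Case I. From $f(r_h)=0$ and \eqref{G} we obtain
\begin{equation}\label{psi}
P_s'=-\frac{1}{8S^2}\Big(1-\sum_{j=1}^D\beta_jS^{1-2j}\Big),\qquad
\beta_j=j(4j-1)\pi^{2j-1}(2Q^2)^j\alpha_j.
\end{equation}
Every real list $(\beta_j)$ with $\beta_1>0$ comes from some $Q$ and $\alpha_j$. Both $P_s$ and $T_s$ tend to zero as $S\to\infty$.

\subsection{Case III: Five-dimensional Yang-Mills black hole in massive gravity}
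In the notation of \cite{AAGS}, put $\kappa=m^2c_0^2c_2$ and $\gamma=m^2c_0^3c_3$. Then $S=r_h^3/4$, $V=r_h^4/4$ and
\begin{equation}\label{YM}
T_H=\frac{4Pr_h}{3}+\frac{m^2c_0c_1}{4\pi}+\frac{\kappa}{2\pi r_h}+\frac{\gamma}{2\pi r_h^2}-\frac{e^2}{2\pi r_h^3},
\end{equation}
where $e$ is the Yang-Mills coupling and $m$, $c_i$ are the massive gravity parameters. We take $e,\gamma>0$.

\section{Topology of black hole thermodynamics}
The charge of \cite{WL} is the winding number of the gradient of $\Phi=T_s(S)/\sin\theta$. At a zero $(c,\pi/2)$, the Hessian of $\Phi$ is ${\rm diag}(T_s'',T_s)$. For $T_c>0$ the charge is therefore given by the rule
\begin{equation}\label{charge}
Q_t=\begin{cases}-1&\text{at a local maximum of $T_s$ (conventional)},\\ +1&\text{at a local minimum of $T_s$ (novel)},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
As in \cite{BLT}, we use this rule for all critical points. By \eqref{Ts}, $P_s$ can replace $T_s$ in it. A critical point $c$ is \emph{visible} if there are first-order transitions between phases $x_j<y_j$ with $x_j,y_j\to c$. A conventional point that is not visible is \emph{hidden}.

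\begin{lemma}\label{l1}
If $x<y$ are stable solutions at the same $(T,P)$, then $(x,y)$ contains a conventional point $c$ with $T_c>T$ and $P_c>P$.
\end{lemma}
\begin{proof}
We have $\int_x^yG''dS=0$, and $P_s$ is not constant on any interval. So $P_s>P$ somewhere in $(x,y)$. Let $(s,s')$ be the first maximal subinterval on which this holds. Stability gives $P_s(x),P_s(y)\le P$, so $P_s(s)=P_s(s')=P$. Since $G''\ge0$ on $[x,s]$, we have $T_s(s)-T=G'(s)\ge0$. Let $c$ be the first local maximum of $P_s$ in $(s,s')$. Then $P_s$ increases strictly on $[s,c]$, and by \eqref{Ts} so does $T_s$.
\end{proof}

The first assertion of the next theorem is the necessary condition of \cite{BLT}.

\begin{theorem}\label{t1}
Every visible critical point is conventional. If $c$ is hidden, there is a visible critical point $c^*$ with $T_{c^*}\ge T_c$ and $P_{c^*}\ge P_c$.
\end{theorem}
\begin{proof}
If $x<y$ are phases, then $G\ge G(x)=G(y)$ on $[x,y]$, since a lower interior minimum would be a solution. Both phases are therefore stable. If $c$ is visible, Lemma \ref{l1} puts a conventional point in $(x_j,y_j)$, and for large $j$ this point is $c$.

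Now let $c$ be hidden. Choose a compact interval $B$ around $c$ with $P_s<P_c$ on $B\setminus\{c\}$, so that $M(\cdot,P_c)$ is strictly convex on $B$. Let $P_j\uparrow P_c$. Then $M''(c,P_j)<0$, so the convex envelope of $M(\cdot,P_j)$ on $B$ has a chord over some interval $(x_j,y_j)\ni c$. These intervals shrink to $c$, since otherwise $M(\cdot,P_c)$ would lie on or above a limiting chord. Let $T_j$ be the slope of the chord. For large $j$, the points $x_j$ and $y_j$ are stable solutions at $(T_j,P_j)$ that minimize $G$ on $B$, and $T_j\to T_c$.

Because $c$ is hidden, for large $j$ some solution $z_j\notin B$ has lower $G$. Suppose that $z_j>y_j$; the other case is symmetric. The minimum of $G$ on $[y_j,z_j]$ is attained at a stable solution larger than $y_j$. Lemma \ref{l1} then gives a conventional point other than $c$, with temperature above $T_j$ and pressure above $P_j$. There are finitely many critical points, so some conventional $c'\ne c$ has $T_{c'}\ge T_c$ and $P_{c'}\ge P_c$.

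Among the conventional points with temperature at least $T_c$ and pressure at least $P_c$, take those of highest pressure, and let $c^*$ be one of highest temperature among them. If $c^*$ were hidden, the argument above would give a second conventional point with the same temperature and pressure. Lemma \ref{l1}, applied to these two, would give a third with higher temperature and pressure. This is a contradiction, so $c^*$ is visible.
\end{proof}

Thus a black hole with any conventional point has a visible one. Two maxima of $P_s$ are separated by a minimum, so a black hole with at most two critical points has at most one conventional point, and it is visible. This proves the conclusion of \cite{AAGS}.

For an exact criterion we need a function that records global stability. With $s_t=S+t(\sigma-S)$, define
\begin{equation}\label{A}
A(S,\sigma)=\frac{\int_0^1(1-t)V''(s_t)P_s(s_t)\,dt}{\int_0^1(1-t)V''(s_t)\,dt},\qquad
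P_b(S)=\sup_{\sigma>0}A(S,\sigma).
\end{equation}
The function $A$ is a continuous weighted average of $P_s$, and $A(S,S)=P_s(S)$. At $T=T_H(S,P)$, Taylor's formula and \eqref{G} give
\begin{equation}\label{Taylor}
G(\sigma)-G(S)=\big[P-A(S,\sigma)\big](\sigma-S)^2\int_0^1(1-t)V''(s_t)\,dt.
\end{equation}
Hence $S$ is an absolute minimum of $G$ if and only if $P\ge P_b(S)$. Where $P_b$ is finite, put $T_b(S)=T_H(S,P_b(S))$, and call $(T_b,P_b)$ the \emph{binodal}. Let $K(S)$ be the finite set of absolute minima of $G$ at $(T_b(S),P_b(S))$. Its elements other than $S$ are the \emph{partners} of $S$. They are the points $\sigma\ne S$ with $A(S,\sigma)=P_b(S)$. A \emph{gap} is an open interval between consecutive absolute minima of $G$ at some temperature and pressure.

\begin{lemma}\label{l2}
Let $(x,y)$ be a gap at $(T_0,P_0)$. On $[x,y]$ we have $P_b(S)=\max_{\sigma\in[x,y]}A(S,\sigma)$, so the binodal is continuous there. It equals $(T_0,P_0)$ at both ends, and for $x<S<y$,
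\[
P_b(S)>P_0,\qquad T_b(S)>T_0,\qquad K(S)\subset(x,y).
\]
\end{lemma}
\begin{proof}
The claims about the ends follow from \eqref{Taylor}, which gives $A(x,y)=A(y,x)=P_0$. For $x<S<y$, put $P=\max_{[x,y]}A(S,\cdot)$ and $T=T_H(S,P)$. Add a constant to the corresponding $G$ so that $G(S)=0$. Then $G\ge0$ on $[x,y]$. Let $G_0$ be the free energy at $(T_0,P_0)$, shifted to have minimum zero. The difference $\Delta=G-G_0$ satisfies
\[
\Delta(x)\ge0,\qquad\Delta(S)<0,\qquad\Delta(y)\ge0,\qquad\Delta''=(P-P_0)V''.
\]
So $\Delta$ is not concave. It follows that $P>P_0$ and that $\Delta$ is strictly convex. Then $\Delta>0$, and hence $G>0$, outside $[x,y]$. This shows that $P=P_b(S)$. Neither end is a minimum of $G$, because $G'(x)=\Delta'(x)<0$ and $G'(y)=\Delta'(y)>0$. At the minimum $\xi$ of $\Delta$ we find $T-T_0=(P-P_0)V'(\xi)>0$.
\end{proof}

We call a pressure $P_0$ \emph{confining} if
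\begin{equation}\label{conf}
T_H(S,P_0)>T_*\equiv T_H(0^+,P_0)\ \text{ for all }S,\qquad \lim_{S\to\infty}T_H(S,P_0)=\infty,
\end{equation}
where $T_*=-\infty$ is allowed. Every $P_0>0$ is confining for the Reissner-Nordstr\"om and the charged spherical Lovelock black holes, for Case II with $\alpha_D>0$, and for Case III. Since $V'$ is positive and increasing, all pressures above a confining one are confining.

At a confining pressure, solutions exist only for $T>T_*$. Then $G$ decreases near $S=0$ and increases at large $S$, so the phases are exactly its absolute minima. They move monotonically from $0$ to $\infty$ as $T$ rises from $T_*$, and limits of phases are phases. Given $S$, consider the supremum of the temperatures that have a phase not larger than $S$. At this temperature $S$ is either a phase or lies in a gap. By Lemma \ref{l1} there are finitely many gaps $I_1,\dots,I_L$ at pressure $P_0$. By \eqref{Taylor} and Lemma \ref{l2},
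\begin{equation}\label{union}
\{S:P_b(S)>P_0\}=I_1\cup\dots\cup I_L.
\end{equation}
Generically, $L$ is the number of first-order transitions on the isobar $P_0$.

\begin{theorem}\label{t2}
Let $P_0$ be confining, and consider the region $P>P_0$. On each $I_i$, the functions $P_b$ and $T_b$ are piecewise strictly monotone, and they rise and fall together. Moreover:
\begin{enumerate}
\item[(a)] The visible critical points are exactly their local maxima. Equivalently, $c$ is visible if and only if $A(c,\sigma)<P_s(c)$ for all $\sigma\ne c$.
\item[(b)] Their local minima are exactly the intermediate phases of the $k$-tuple points.
\item[(c)] Two states $S_1<S_2$ coexist if and only if $P_b(S_1)=P_b(S_2)=\min_{[S_1,S_2]}P_b$.
\item[(d)] The coexistence lines form $L$ disjoint trees rooted at $P=P_0$, whose leaves are the visible critical points. At a $k$-tuple point, one line arrives from lower pressure and $k-1$ lines leave to higher pressure. If there are $n_k$ such points, then
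\begin{equation}\label{sum1}
N_{\rm visible}=L+\sum_{k\ge3}(k-2)\,n_k.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
We use two consequences of Lemma \ref{l2}.
\begin{enumerate}
\item[(i)] If $S$ has a partner on one side, then $P_b$ and $T_b$ are strictly larger immediately on that side of $S$.
\item[(ii)] If $S_j\to S$ in $I_i$, the sets $K(S_j)$ stay in the closure of $I_i$, and their limit points belong to $K(S)$.
\end{enumerate}

(a) The maximum in Lemma \ref{l2} is attained. So $S$ has no partner exactly when $A(S,\sigma)<A(S,S)=P_s(S)$ for all $\sigma\ne S$. Such an $S$ is conventional, because $A$ is an average of $P_s$, and $P_s$ is monotone on each side near $S$. In particular there are finitely many such points.

Let $S$ be one of them, and let $\tilde S\to S$ with $\tilde S\ne S$. Then $K(\tilde S)$ has at least two elements, and it shrinks to $S$ by (ii). So $S$ is visible. By Lemma \ref{l1}, a gap between elements of $K(\tilde S)$ contains a conventional point, which must be $S$. Lemma \ref{l2} gives $P_b(S)>P_b(\tilde S)$, so $S$ is a strict local maximum.

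Conversely, a local maximum of $P_b$, strict or not, has no partner by (i). Suppose that $c$ is visible and $P_c>P_0$. Then $c$ lies in \eqref{union}, because $P_b\ge P_s$. By Lemma \ref{l1}, $(x_j,y_j)$ is a gap containing $c$ for large $j$. So $K(c)\subset(x_j,y_j)$ for all large $j$, and $c$ has no partner.

The continuous function $P_b$ thus has finitely many local maxima, so it is piecewise strictly monotone. Inside a rising piece, every point has a partner, which is on the right by (i). Inside a falling piece, it is on the left. By (i) again, $T_b$ rises and falls with $P_b$.

(b) A point with partners on both sides is a local minimum by (i). Conversely, let $S$ be a local minimum. Points just below $S$ lie on a falling piece and have left partners. By Lemma \ref{l1}, these partners lie below the largest conventional point smaller than $S$. By (ii), $S$ has a left partner. In the same way it has a right partner.

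(c) Necessity follows by applying Lemma \ref{l2} to the gaps between $S_1$ and $S_2$. For sufficiency, let $s<s'$ be consecutive points of $[S_1,S_2]$ where the minimum is attained. The point $s$ is a local minimum or lies on a rising piece, so it has a right partner. By Lemma \ref{l2}, the nearest one is the first point where $P_b$ returns to $P_b(s)$. This point is $s'$.

(d) Every coexisting phase with $P>P_0$ lies in \eqref{union}, so the phase diagram is the image of the binodal. By (c), the binodal identifies two entropies exactly when they have equal height and $P_b$ does not drop below that height between them. This glues the graph of $P_b$ over each $I_i$ into one tree. The lines that leave a $k$-tuple point upward correspond to its $k-1$ gaps. On each $I_i$, the function $P_b$ begins by rising and ends by falling, so it has one more maximum than it has minima. With (a) and (b), this is \eqref{sum1}.
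\end{proof}

Theorem \ref{t2} shows how to modify the method of \cite{WL}: apply the rule \eqref{charge} to $T_b$ instead of $T_s$. The new charge is $-1$ if and only if a first-order line ends at the point. A $k$-tuple point carries charge $k-2$, and each tree has total charge $-1$.

We now compare this with the original charge. Count only critical points with $P_c>P_0$, so that $Q_{total}=N_{\rm novel}-N_{\rm visible}-N_{\rm hidden}$. Equation \eqref{sum1} becomes
\begin{equation}\label{sum2}
N_{\rm hidden}+\sum_{k\ge3}(k-2)\,n_k=N_{\rm novel}-Q_{total}-L.
\end{equation}
A confining isobar rises near both ends. So $\{P_s>P_0\}$ is a union of intervals with $P_s=P_0$ at their ends, and each of them carries charge $-1$. Each lies in a gap, because $P_b\ge P_s$, and each gap contains one of them by Lemma \ref{l1}. Hence $Q_{total}=-1$ implies $L=1$, and in this class
\begin{equation}\label{sum3}
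N_{\rm novel}=N_{\rm hidden}+\sum_{k\ge3}(k-2)\,n_k.
\end{equation}
For example, three critical points with charges $-1,+1,-1$ give either one triple point and no hidden point, or one hidden point and no triple point. These are the two situations found in \cite{YB,BLT}. If one of the conventional points has the higher temperature and the other has the higher pressure, Theorem \ref{t1} makes both visible. A triple point then exists, and no free energy has to be computed to see it.

\section{The models}
Case I with $a>0$ is not confining, so only Theorem \ref{t1} applies to it. Case II shows that Theorem \ref{t2} is sharp. Case III shows why the charge should be counted at positive pressure.

\subsection{Case I}
Put $\xi=Q^2/r_h^2$ and $\hat a=a/Q^2$. From \eqref{EH},
\begin{equation}\label{EH2}
4\pi r_hT_H\big|_{P=0}=1-\xi+\tfrac14\hat a\xi^3,\qquad 8\pi r_h^2P_s=1-3\xi+\tfrac74\hat a\xi^3,
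\end{equation}
and the critical points solve $1-6\xi+7\hat a\xi^3=0$. For $\hat a\le0$ there is one critical point, and Theorem \ref{t2} gives a single first-order line. For $\hat a\ge32/7$, $P_s$ is decreasing, so there is one stable branch and no transition.

Let $0<\hat a<32/7$. As $r_h$ grows, $P_s$ falls from $+\infty$ to the pressure $P_n$ of the novel point, rises to $P_c>0$, and then falls to zero. The conventional point is visible by Theorem \ref{t1}. Two stable branches exist when $P_l\equiv\max(0,P_n)<P<P_c$. The isobar then has a minimum $t_1$, a maximum $t_2$ and a minimum $t_3$, at radii $r_1<r_2<r_3$. We have $t_3>0$, because $T_s$ decreases to zero beyond the conventional point. The small branch covers $t_1\le T\le t_2$, and the large branch covers $T\ge t_3$. An unstable solution is never a phase, since $G$ has a lower minimum to its right.

The difference $G_{\rm small}-G_{\rm large}$ has $T$-derivative $S_{\rm large}-S_{\rm small}>0$. It is positive at $T=t_2$, where $G'<0$ between the two solutions. If $t_1\le t_3$, it is negative at $T=t_3$, where $G'>0$ between them. So for $t_1<t_3$ there is exactly one transition, and it is of first order. If $t_1$ slightly exceeds $t_3$, the difference is negative at $T=t_1$ by continuity. On heating, the black hole then jumps from large to small at $t_1$, with a discontinuity in $G$, and later returns to large. This is the reentrant transition.

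It remains to find the sign of $t_1-t_3$. From \eqref{EH},
\begin{equation}
\frac{d}{dP}(t_1-t_3)=2(r_1-r_3)<0,
\end{equation}
and $t_1<t_3$ near $P_c$. Reentrance therefore occurs if and only if $t_1-t_3$ has a positive limit as $P\downarrow P_l$.

If $P_n\ge0$, then $t_2-t_1\to0$, while $t_2-t_3$ is positive and grows as $P$ falls. The limit is positive. In this case the zero-pressure isobar decreases to zero, so it is positive everywhere. If $P_n<0$, then $t_3\to0$, and $t_1$ tends to the only local minimum of the zero-pressure isobar. In both cases, the limit is positive exactly when $T_H|_{P=0}>0$ for all $r_h$.

The first polynomial in \eqref{EH2} has its minimum $1-\frac23\xi$ at $\xi^2=4/(3\hat a)$. This is positive exactly when $\hat a>16/27$. \emph{The Euler-Heisenberg black hole therefore has a reentrant transition if and only if}
\begin{equation}\label{window}
\frac{16}{27}\,Q^2<a<\frac{32}{7}\,Q^2.
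\end{equation}
The whole range $0\le a\le32Q^2/7$ is described as reentrant in \cite{Ye,AAGS,AP}. For $0<a\le16Q^2/27$, however, only the ordinary small/large transition occurs.

\subsection{Case II}
In this subsection a \emph{tree} is a finite rooted tree in which the children of each vertex are ordered and each internal vertex has at least two children. An internal vertex with $k-1$ children stands for a $k$-tuple point. The order is that of increasing entropy, or of increasing temperature at fixed pressure. One more line joins the root to lower pressure. By Theorem \ref{t2}, every confining phase diagram with $Q_{total}=-1$ has this form. The converse also holds.

\begin{theorem}\label{t3}
Let $\mathcal T$ be a tree with $n\ge1$ leaves, let $N\ge n$, and let $J\subset\{1,\dots,N\}$ have $n$ elements. There is a black hole \eqref{NED} with $D=2N-1$ such that:
\begin{enumerate}
\item[(a)] its critical points are $N$ conventional and $N-1$ novel ones, all at positive temperature and pressure;
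\item[(b)] the $i$-th conventional point, in order of entropy, is visible if and only if $i\in J$;
\item[(c)] its phase diagram for $P>0$ is $\mathcal T$, and lies in $T>0$.
\end{enumerate}
No theory of lower degree has $N$ conventional points.
\end{theorem}

We first solve a polynomial model of one $k$-tuple point. Fix $k\ge3$ and put $q=2k-3$. For a continuous function $h(t)$, let $g_h$ solve $g'''=h$ with $g(1)=g'(1)=g(2)=0$, and define
\[
\mathcal R(g)=\big(g'(2),g(3),g'(3),\dots,g(k),g'(k)\big)\in\mathbb R^q.
\]

\begin{lemma}\label{l3}
Let $\mu_1,\dots,\mu_q$ be positive odd integers, and let $h_\eta=\prod_j(t-\eta_j)^{\mu_j}$. The map $\eta\mapsto\mathcal R(g_{h_\eta})$ has a zero $1<\eta_1<\dots<\eta_q<k$ at which its Jacobian is invertible. There $g=g_{h_\eta}$ is positive except at $t=1,\dots,k$, where $g=g'=0$ and $g''>0$. Also $i<\eta_{2i-1}<i+1$ for $1\le i<k$.
\end{lemma}
\begin{proof}
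Suppose that $h$ has finitely many zeros and $\mathcal R(g_h)=0$. By Rolle's theorem, $g_h'$ has at least $2k-1$ distinct zeros in $[1,k]$, and $g_h''$ has at least $2k-2$ zeros strictly between them. The integral of $h$ between consecutive zeros of $g_h''$ vanishes. So $h$ changes sign at least $q$ times in $(1,k)$.

For a unit vector $u=(u_0,\dots,u_q)$, put $\eta_j=1+(k-1)\sum_{i<j}u_i^2$ for $0\le j\le q+1$. Define $h^u={\rm sgn}(u_j)\,|h_\eta|$ on $(\eta_j,\eta_{j+1})$. This function extends continuously to $[1,k]$. It is odd in $u$ and depends continuously on $u$ in $L^1$. By the Borsuk-Ulam theorem, $\mathcal R(g_{h^u})=0$ for some $u$. This $h^u$ has $q$ sign changes, so $\eta_1,\dots,\eta_q$ are distinct interior points and $h^u=\pm h_\eta$.

A nontrivial combination of the derivatives $\partial h_\eta/\partial\eta_j$ equals $\prod_j(t-\eta_j)^{\mu_j-1}$ times a nonzero polynomial of degree at most $q-1$. It has at most $q-1$ sign changes, so the linear map $h\mapsto\mathcal R(g_h)$ does not annihilate it. The Jacobian is therefore invertible.

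The function $g''$ has $2k-2$ monotone pieces on $\mathbb R$, so its only zeros are those found above. Hence $g''\ne0$ at $1,\dots,k$, and $g$ has no other zero. The leading coefficient of $g$ is positive, so $g\ge0$. Finally, $g''$ is positive at $i$ and $i+1$ and negative somewhere between them, so it has a local minimum in $(i,i+1)$. Its local minima are the $k-1$ points $\eta_1,\eta_3,\dots,\eta_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Step 1: the critical entropies can be prescribed.} By Descartes' rule of signs, \eqref{psi} has at most $D$ positive zeros, counted with multiplicity. Since $N$ maxima of $P_s$ require $2N-1$ zeros, this proves the last claim of the theorem.

Let $D=2N-1$, and choose $z_1,\dots,z_D>0$, with repetitions allowed. A nonzero combination of the $D$ powers $S^{1-2j}$ has at most $D-1$ positive zeros. So there is a unique $\beta$ for which \eqref{psi} has the zeros $z_i$. Writing the interpolation conditions as divided differences shows that $\beta$ is continuous in $z$. There are no further zeros, so
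\begin{equation}\label{factor}
-P_s'(S)=E(S,z)\prod_{i=1}^{D}(S-z_i),
\end{equation}
with $E$ continuous and positive. Descartes' rule forces the coefficients in \eqref{psi} to alternate in sign, so $\beta_1>0$ and $\beta_D>0$. Thus $z$ defines a black hole, and every $P_0>0$ is confining. If the $z_i$ are distinct and increasing, the odd-numbered ones are conventional and the others are novel.

\emph{Step 2: nested clusters.} Divide $\{1,\dots,N\}$ into $n$ consecutive blocks, each with one element of $J$, and assign them in order to the leaves. If a block has $p$ indices before its element of $J$ and $p'$ after it, give the leaf the weight $p+p'+1$. The weight $w_\nu$ of an internal vertex $\nu$ is the sum of the weights of its children $\nu_1,\dots,\nu_{k-1}$. For each internal $\nu$, apply Lemma \ref{l3} with
\[
\mu_{2i-1}=2w_{\nu_i}-1,\qquad\mu_{2i}=1.
\]
Call the resulting zero $\eta_\nu^*$, and let $\eta_\nu$ vary in a small closed ball around it.

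Fix a small $\epsilon>0$. Give the root the depth $1$ and the centre $Z=1$. At a vertex $\nu$ of depth $\ell$ and centre $Z_\nu$, define a coordinate $t$ by $S=Z_\nu+\epsilon^\ell t$. We place the zeros as follows.
\begin{itemize}
\item If $\nu$ is internal, the centre of $\nu_i$ is at $t=\eta_{\nu,2i-1}$, and there is one zero at each $t=\eta_{\nu,2i}$.
\item If $\nu$ is a leaf, there are zeros at $t=0$, at $t=-1+j\epsilon$ for $1\le j\le2p$, and at $t=1+j\epsilon$ for $1\le j\le2p'$.
\end{itemize}
The vertex $\nu$ and its descendants contribute a cluster of $2w_\nu-1$ distinct zeros, so there are $2N-1$ zeros in all. By induction from the root, an even number of zeros lies on each side of every cluster. In particular, the zeros at $\eta_{\nu,2i}$ are novel.

In the coordinate $t$ of $\nu$, the zeros outside its cluster recede to infinity as $\epsilon\to0$. By \eqref{factor}, there are constants $C_\nu(\epsilon,\eta)>0$, continuous in $\eta$, such that
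\begin{equation}\label{limit}
-\frac{P_s'(Z_\nu+\epsilon^\ell t)}{C_\nu}\longrightarrow
\begin{cases}h_{\eta_\nu}(t),&\nu\text{ internal},\\ t\,(t+1)^{2p}(t-1)^{2p'},&\nu\text{ a leaf}.\end{cases}
\end{equation}
The convergence is uniform in $\eta$ and for bounded $t$. For any $(T,P)$, equation \eqref{G} shows that the rescaled free energy $g=(G-{\rm const})/(\epsilon^{3\ell}C_\nu V''(Z_\nu))$ obeys
\begin{equation}\label{ode}
\frac{d}{dt}\Big(\frac1\rho\frac{d^2g}{dt^2}\Big)=-\frac{P_s'}{C_\nu},\qquad\rho=\frac{V''(S)}{V''(Z_\nu)}\longrightarrow1.
\end{equation}

\emph{Step 3: simultaneous tuning.} For an internal $\nu$, let $S_1,\dots,S_k$ be the points $t=1,\dots,k$, and put $H_\nu=[S_1,S_k]$. Choose $P_\nu=A(S_1,S_2)$ and $T_\nu=T_H(S_1,P_\nu)$. With a suitable constant, the rescaled free energy $g_\nu$ then satisfies $g(1)=g'(1)=g(2)=0$. Integrating \eqref{ode} shows that $g_\nu\to g_{h_{\eta_\nu}}$ in $C^2[1,k]$, uniformly in $\eta$.

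Consider the continuous map $\eta=(\eta_\nu)_\nu\mapsto(\mathcal R(g_\nu))_\nu$. It converges uniformly to a product of the maps in Lemma \ref{l3}, which has a nondegenerate zero at $\eta^*$. The Brouwer degree of the limit on every small ball around $\eta^*$ is $\pm1$. So for small $\epsilon$ the map has a zero $\eta(\epsilon)$, with $\eta(\epsilon)\to\eta^*$. We fix this choice. By Lemma \ref{l3} and the $C^2$ convergence, the minima on $H_\nu$ of the free energy at $(T_\nu,P_\nu)$ are exactly $S_1,\dots,S_k$. The interval $(S_i,S_{i+1})$ contains the cluster of $\nu_i$, and also $H_{\nu_i}$ if $\nu_i$ is internal. It contains no other conventional point.

\emph{Step 4: these minima are global.} For $z=(1,\dots,1)$, both $P_s$ and $T_s$ decrease to zero on $(1,\infty)$, so both are positive at $S=1$. All our zeros tend to $1$, so (a) holds for small $\epsilon$. For small $P_0>0$, the set $\{P_s>P_0\}$ is one interval, and it contains all the zeros and all the $H_\nu$. They therefore lie in a single gap at $P_0$, and $L=1$.

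We proceed by induction from the root. Suppose that $H_\nu$ lies in a gap $I$ whose conventional points are all inside $H_\nu$, and suppose that $S_1,\dots,S_k$ are not absolute minima. Then $P_b(S_1)>P_\nu$, whereas $A(S_1,\cdot)\le P_\nu$ on $H_\nu$. By Lemma \ref{l2}, $S_1$ has a partner, and all its partners lie in $I\setminus H_\nu$. By Lemma \ref{l1}, none lies to its left. So $S_k$ lies inside the gap that starts at $S_1$, and $P_b(S_k)>P_b(S_1)$. The same argument starting from $S_k$ gives the opposite inequality, which is a contradiction.

Thus $S_1,\dots,S_k$ are phases. Any other phase would lie in $I\setminus H_\nu$ by Lemma \ref{l2}, and Lemma \ref{l1} excludes this. So $(T_\nu,P_\nu)$ is a $k$-tuple point. Each $(S_i,S_{i+1})$ is a gap, and the induction continues with $\nu_i$.

\emph{Step 5: the leaves.} The function $P_b$ has a maximum inside the gap of each leaf, so its cluster contains a visible point. Consider a critical point of the cluster near $t=\pm1$, at its own $(T_c,P_c)$. By \eqref{limit} and \eqref{ode}, the rescaled $G-G(c)$ tends to a polynomial with a zero of odd order, $2p+3$ or $2p'+3$. It therefore takes negative values for small $\epsilon$. By \eqref{Taylor} and Theorem \ref{t2}(a), this point is not visible. Only the point $t=0$ is visible, which proves (b).

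The multiple points we have constructed contribute $n-1$ to the sum in \eqref{sum1}, so there are no others. Their gaps are nested as in $\mathcal T$, so the diagram is $\mathcal T$. This holds for arbitrarily small $P_0$. Finally, the right end $y$ of the gap at $(T_0,P_0)$ is stable and lies beyond all critical points. Hence $T_0\ge T_s(y)>0$, and Lemma \ref{l2} puts the whole diagram in $T>0$.
\end{proof}

The phases in Theorem \ref{t3} are event horizons and not inner horizons. Indeed, an absolute minimum $S$ of $G$ with $T>0$ has $M(\sigma,P)>M(S,P)$ for $\sigma>S$, which means that $f(r)>0$ for $r>r_h$.

There are $1,1,3,11$ trees with $n=1,2,3,4$ leaves. Including the choice of $J$, the class $Q_{total}=-1$ therefore contains exactly $1,3,9,33$ types of confining phase structure with $1,3,5,7$ simple critical points. The special case of one internal vertex shows that a $k$-tuple point exists in degree $2k-3$ for every $k$. This agrees with the count of couplings in \cite{TWM}.

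\subsection{Case III}
From \eqref{YM},
\begin{equation}\label{YM2}
P_s=\frac{3(\kappa r_h^2+2\gamma r_h-3e^2)}{8\pi r_h^4},\qquad
\frac{dP_s}{dr_h}=-\frac{3(\kappa r_h^2+3\gamma r_h-6e^2)}{4\pi r_h^5}.
\end{equation}
There is one critical point for $\kappa\ge0$, and there are two for $-3\gamma^2/(8e^2)<\kappa<0$. In \cite{AAGS} these two topological classes were found to have the same phase structure, in conflict with a suggestion of \cite{BLT}.

Equation \eqref{YM2} explains this. Beyond the novel point $P_s$ increases to zero, so the novel point always has negative pressure and never enters \eqref{sum2}. The function $P_s$ is positive somewhere exactly when $\kappa>-\gamma^2/(3e^2)$. In that range, the region $P>0$ contains one conventional point and no other critical point, and Theorem \ref{t2} gives a single first-order line. For $\kappa\le-\gamma^2/(3e^2)$, $G$ is strictly convex at every $P>0$. \emph{In particular, for}
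\begin{equation}
-\frac{3m^2c_0^4c_3^2}{8e^2}<c_2\le-\frac{m^2c_0^4c_3^2}{3e^2}
\end{equation}
\emph{the black hole has two critical points but no phase transition in AdS.} Table 1 collects the results for the three models.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Case & Conditions & Phase structure for $P>0$\\
\hline
I & $a/Q^2\le16/27$ & small/large\\
 & $16/27<a/Q^2<32/7$ & reentrant\\
 & $a/Q^2\ge32/7$ & no transition\\
\hline
II & $D=2N-1$, $\alpha_D>0$ & at most $N$ visible points; every\\
 & & tree with at most $N$ leaves occurs\\
\hline
III & $\kappa>-\gamma^2/(3e^2)$ & one small/large line (physical for $T>0$)\\
 & $\kappa\le-\gamma^2/(3e^2)$ & no transition\\
\hline
\end{tabular}
\caption{Phase structures of the three models.}
\end{table}

\section{Concluding remarks}
We have related the topological charges of critical points to the global phase diagram for black holes of the form \eqref{mass}. The sufficiency of charge $-1$ for at most two critical points, inferred from examples in \cite{AAGS}, follows from a rule that holds for any number of them. A conventional point is visible unless another one has at least its temperature and at least its pressure.

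At confining pressures, replacing the spinodal by the binodal gives a charge that is both necessary and sufficient for visibility and that also detects multiple points. The coexistence lines form trees and obey the sum rule \eqref{sum2}. In the class $Q_{total}=-1$ there is no further restriction on the tree or on which conventional points are hidden, because polynomial electrodynamics realizes every possibility.

The results have limits. Rotating black holes, and hyperbolic Lovelock black holes for which $V(S)$ is not convex, do not satisfy \eqref{mass}. Theorem \ref{t2} does not cover diagrams with zeroth-order transitions, although Theorem \ref{t1} does. Theorem \ref{t3} is an existence result, and we have not imposed energy or causality conditions on its couplings.

Within this setting, the proposal of \cite{WL} has an exact range of validity. \emph{For total charge $-1$, every conventional critical point ends a first-order line if and only if the number of triple points, with a $k$-tuple point counted $k-2$ times, equals the number of novel critical points.}

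\end{document}
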